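\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bell}{\mbox{\boldmath$\ell$}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bx}{Box}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Irregular Length Functions]{Irregular Length Functions and \\
Compact Quantum Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L87; Secondary 11P70, 20F65, 58B34}

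\begin{abstract}
A length function $\ell$ on a group gives a Dirac operator, and so a
seminorm $L_\ell$, for each twisted group $C^*$-algebra. Rieffel proved that
on $\Z^d$ this seminorm is a Lip-norm when $\ell$ is a word-length or a norm.
We prove this for every length function on $\Z^d$ which grows at least like
$\|x\|^{d/(2d+2)}$, and for every one whose balls have $O(r^{d+3})$ points.
No doubling or other regularity is assumed, and both exponents are best
possible. We also find the critical lower exponent for every group of
polynomial growth. For arbitrary countable groups we give a sufficient
condition in terms of the concentration of distance functions. For amenable
groups it comes close to being necessary.
\end{abstract}

\maketitle
\allowdisplaybreaks

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a countable group with a $2$-cocycle $c$, and let $\pi$ be the
$c$-twisted left regular representation of $C_c(G)$ on $\bell^2(G)$. Given a
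length function $\ell$ on $G$, Connes \cite{Co} takes the multiplication
operator $M_\ell$ as a Dirac operator. The seminorm
\[
L_\ell(f)=\|[M_\ell,\pi_f]\|
\]
then gives a metric on the state space of $C^*_r(G,c)$. One calls $L_\ell$ a
\emph{Lip-norm} if this metric induces the weak-$*$ topology.

The main theorem of Rieffel's paper \cite{Ri} says that $L_\ell$ is a
Lip-norm when $G=\Z^d$ and $\ell$ is a word-length or the restriction of a
norm. Ozawa and Rieffel \cite{OR} treated word-lengths on hyperbolic groups,
and Austad \cite{Au} extended their result to weakly geodesic hyperbolic
lengths. Word-lengths which do not give Lip-norms were found recently by
Klisse \cite{Kl}, and then by Austad and Kyed \cite{AK}, who also obtained
positive results for certain direct products.

For $\Z^d$ and for nilpotent groups the strongest result known to us is that
of Christ and Rieffel \cite{CR}, extended to twisted algebras in \cite{LW}.
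It says that $L_\ell$ is a Lip-norm if $\ell$ has \emph{bounded doubling}.
This means that the balls $B(r)=\{x:\ell(x)\le r\}$ are finite and satisfy
$|B(2r)|\le C|B(r)|$ for $r\ge1$. For a word-length this is equivalent to
polynomial growth. For a general length function, even on $\Z$, it is much
stronger, as Example \ref{ex:nondoubling} will show. (Thus the equivalence
for finitely generated groups in proposition 1.2 of \cite{CR} should be read
as a statement about word-lengths.) There is also a result which assumes no
regularity. By theorem 5.3 of \cite{Ri}, on $\Z$ it is enough that
$\ell(n)\ge C^{-1}|n|^\beta$ for some $\beta>1/2$. On $\Z^d$ the same
argument would need $\beta>d/2$, and for $d\ge2$ no length function grows
that fast.

We determine exactly which power bounds suffice.

\begin{mtheorem}\label{main}
Let $\ell$ be any length function on $\Z^d$ which, for some constant $C$,
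satisfies one of the following conditions:
\begin{itemize}
\item[{\rm a)}] $\ell(x)\ge C^{-1}\|x\|^{d/(2d+2)}$ for all $x\in\Z^d$;
\item[{\rm b)}] $|B(r)|\le Cr^{d+3}$ for all $r\ge1$.
\end{itemize}
Then $L_\ell$ is a Lip-norm on $C^*(\Z^d,c)$ for every $2$-cocycle $c$.

Both exponents are optimal. If $d/(2d+2)$ is replaced by any smaller positive
number, or $d+3$ by any larger number, then some length function satisfying
the weakened condition gives the state space of $C^*(\Z^d)$ infinite
diameter.
\end{mtheorem}

So on $\Z$ the correct exponent is $1/4$, while the exponent $1/2$ works in
all dimensions. Condition b) holds whenever the spectral triple is
$(d+3)$-summable.

These exponents come from a general phenomenon. For $z\in G$ let
$\ell_z(x)=\ell(xz^{-1})$ be the distance from $x$ to $z$. For a finitely
supported probability measure $\mu$ on $G$, and for $s>0$, set
\[
\sigma(\mu)=\sup_{z\in G}\big(\Var_\mu\ell_z\big)^{1/2},\qquad
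N(s)=\sup\{\|\mu\|_\infty^{-1}:\sigma(\mu)\le s\}.
\]
Thus $N(s)$ tells us over how many points a measure can be spread while no
distance function has standard deviation greater than $s$.

\begin{theorem}\label{criterion}
Let $\ell$ be a proper length function on a countable group $G$.
\begin{itemize}
\item[{\rm a)}] If $\int_1^\infty s^{-2}\log N(s)\,ds<\infty$, then $L_\ell$
is a Lip-norm on $C^*_r(G,c)$ for every $c$.
\item[{\rm b)}] If $G$ is amenable and $L_\ell$ is a Lip-norm on $C^*_r(G)$,
then $N(s)<\infty$ for all $s$.
\end{itemize}
\end{theorem}

We will see that the gap between a) and b) cannot be narrowed by any
condition on the growth of $N$. Part a) quickly gives the theorem of Christ
and Rieffel, and it leads to the critical exponent for all groups of
polynomial growth. Let $G$ be an infinite finitely generated group of
polynomial growth, with a word-length $|\cdot|$. By Gromov's theorem
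\cite{Gr} it has a torsion-free nilpotent normal subgroup $H$ of finite
index. Let $d_i$ be the rank of the $i$-th quotient of the lower central
series of $H$, and set
\[
\Theta(\beta)=\sum_i d_i\max\{0,\ i/\beta-i-1\}.
\]
There is a unique $\beta_G\in(0,1)$ with $\Theta(\beta_G)=2$. It is
$d/(2d+2)$ for $\Z^d$, and $4/9$ for the Heisenberg group.

\begin{theorem}\label{nil}
If $\beta>\beta_G$, then every length function on $G$ with
$\ell(x)\ge C^{-1}|x|^\beta$ gives a Lip-norm on $C^*(G,c)$ for every $c$. If
$0<\beta<\beta_G$, then some length function with $\ell(x)\ge|x|^\beta$ gives
the state space of $C^*(G)$ infinite diameter.
\end{theorem}

We settle the endpoint $\beta=\beta_G$ only for $\Z^d$, where it needs a
separate argument based on Freiman's theorem.

The variance of distance functions was used by Austad and Kyed \cite{AK} to
produce elements with small commutator, and part b) of Theorem
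\ref{criterion} is an adaptation of their idea. The new content is in part
a). Our sufficient conditions were suggested by an analogy with the oracle
identification problem in quantum computation \cite{Am}, \cite{Ko}, in which
a set of candidates is cut down step by step. In particular Lemma
\ref{lem:cover} is the counterpart of Grover's search. We use no results from
that subject.

Section 1 sets up notation and reduces the problem to an eigenvalue estimate.
In Section 2 we prove Theorem \ref{criterion}, and in Section 3 we show that
it is sharp. The positive half of Theorem \ref{nil} is in Section 4. Section
5 contains the counterexamples for Theorem \ref{nil} and for the Main
Theorem. Sections 6 and 7, which depend only on Section 1, prove the positive
part of the Main Theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distance functions and compressions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

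Our length functions are symmetric and subadditive, and vanish only at $e$.
They will always be proper, that is, each $B(r)$ is finite. We write
$B(z,r)=B(r)z=\{x:\ell_z(x)\le r\}$. Measures are finitely supported
probability measures. We do not distinguish between a function and its
multiplication operator. The letter $C$ denotes a constant which may change
from line to line.

Cocycles are normalized, and $\pi_g\delta_x=c(g,x)\delta_{gx}$. So the matrix
entries of $\pi_f$ are bounded by $\|f\|_\infty$. By the cocycle identity the
unitary operator $\delta_x\mapsto c(x,z)\delta_{xz}$ commutes with $\pi_f$.
It conjugates $\ell$ to $\ell_z$, and so
\begin{equation}\label{eq:translate}
\|[\ell_z,\pi_f]\|=L_\ell(f)\qquad\text{for all } z\in G.
\end{equation}

\begin{lemma}\label{lem:reduce}
The seminorm $L_\ell$ is a Lip-norm if and only if for each $\e>0$ there is
an $M$ such that
\begin{equation}\label{eq:ehrling}
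\|\pi_f\|\le M\|f\|_\infty+\e L_\ell(f)
\end{equation}
for all self-adjoint $f\in C_c(G)$.
\end{lemma}

\begin{proof}
By proposition 1.3 of \cite{OR}, $L_\ell$ is a Lip-norm exactly when
${\mathcal B}=\{f: f(e)=0,\ L_\ell(f)\le1\}$ is totally bounded in operator
norm. Since $[\ell,\pi_f]\delta_e=\ell f$, each $f\in{\mathcal B}$ satisfies
$|f(x)|\le1/\ell(x)$. Thus ${\mathcal B}$ is totally bounded for
$\|\cdot\|_\infty$. If \eqref{eq:ehrling} holds for all $\e$, we apply it to
the real and imaginary parts of differences of elements of ${\mathcal B}$,
and find that ${\mathcal B}$ is totally bounded in operator norm.

If \eqref{eq:ehrling} fails for some $\e$ and all $M$, there are $f_n$ with
$\|\pi_{f_n}\|=1$, $L_\ell(f_n)\le1/\e$ and $\|f_n\|_\infty\to0$. The
operators $\pi_{f_n}-f_n(e)$ have norms tending to $1$ and entries tending to
$0$. So they have no convergent subsequence, and ${\mathcal B}$ is not
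totally bounded.
\end{proof}

When proving \eqref{eq:ehrling} we will fix a self-adjoint $f$ with
$L_\ell(f)\le1$, and write $a=\pi_f$. For a finite non-empty $Y\subseteq G$
we let $a_Y$ be the compression of $a$ to $\bell^2(Y)$, and we let $E(Y)$ be
the largest eigenvalue of $a_Y$. By \eqref{eq:translate} and the remarks
before it,
\[
\|[\ell_z,a_Y]\|\le1,\qquad E(Yz)=E(Y),\qquad E(Y)\le|Y|\,\|f\|_\infty .
\]
The top of the spectrum of $a$ is $\sup_YE(Y)$. Since we may replace $f$ by
$-f$, our task is to bound this supremum.

We will often count coverings as follows. Let $B'\subseteq B(r/4)$ be
non-empty. By choosing a maximal disjoint family of sets $B'y$ with $y\in Y$,
we see that
\begin{equation}\label{eq:cover}
Y\text{ is covered by at most }|B'Y|/|B'|\text{ balls of radius }r/2 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concentration of distance functions}
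%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{criterion}. The idea is to penalize the
Rayleigh quotient of $a$ by the entropy
${\mathcal H}(\mu)=-\sum\mu(x)\log\mu(x)$. A maximizer cannot afford to let
any distance function fluctuate much.

\begin{lemma}\label{lem:key}
Let $\e>0$, and let $\xi$ maximize
\[
J_\e(\eta)=\<a\eta,\eta\>-\e\,{\mathcal H}(|\eta|^2)
\]
over the unit vectors of $\bell^2(Y)$. Then $\sigma(|\xi|^2)\le1/(2\e)$.
\end{lemma}

\begin{proof}
We may shrink $Y$ to the support of $\xi$. Set $\mu=|\xi|^2$ and
$b=a_Y+\e\log\mu$. For a unit vector $\eta\in\bell^2(Y)$ with $\nu=|\eta|^2$
we have
\[
J_\e(\eta)=\<b\eta,\eta\>+\e D(\nu\|\mu),\qquad\text{where }
D(\nu\|\mu)=\sum\nu\log(\nu/\mu)\ge0 .
\]
It follows that $\xi$ is an eigenvector for the largest eigenvalue, $E$, of
$b$, and that
\begin{equation}\label{eq:second}
\e D(\nu\|\mu)\le\<(E-b)\eta,\eta\> .
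\end{equation}
Fix $z$, and set $y=\ell_z-\mu(\ell_z)$ and $v=\Var_\mu\ell_z=\|y\xi\|^2$.
Take $\eta=(1+t^2v)^{-1/2}(1+ty)\xi$ for small real $t$. Then
$\nu/\mu=1+2ty+O(t^2)$, so that $D(\nu\|\mu)=2t^2v+O(t^3)$. Since $y$
commutes with $\log\mu$, we have $(E-b)y\xi=[y,a_Y]\xi$, and this vector has
norm at most $1$. Thus the right side of \eqref{eq:second} is at most
$t^2v^{1/2}$. On letting $t\to0$ we obtain $2\e v\le v^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Suppose that $\sigma(\mu)\le s$. If the set $\{x:\mu(x)\le1/M\}$ has measure
at least $\delta>0$, then $M\le\delta^{-1}N(s/\sqrt\delta)$. Consequently
\[
{\mathcal H}(\mu)\le1+\int_0^1\log N(s/\sqrt\delta)\,d\delta .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be $\mu$ conditioned on the given set. Then
$\sigma(\nu)\le s/\sqrt\delta$ and $\|\nu\|_\infty\le1/(\delta M)$, which
gives the first assertion. So the decreasing rearrangement of the random
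variable $-\log\mu$ is at most $\log(1/\delta)+\log N(s/\sqrt\delta)$ at each
$\delta\in(0,1)$. Its integral is ${\mathcal H}(\mu)$.
\end{proof}

Because of Lemma \ref{lem:reduce}, part a) of Theorem \ref{criterion} follows
from:

\begin{proposition}\label{prop:quant}
Let $s>0$, and suppose that $I(s)=\int_s^\infty t^{-2}\log N(t)\,dt$ is
finite. Then for every $c$ and every self-adjoint $f\in C_c(G)$,
\[
\|\pi_f\|\le250\,N(10s)\,\|f\|_\infty+2\big(I(s)+s^{-1}\big)L_\ell(f).
\]
\end{proposition}

\begin{proof}
If $L_\ell(f)=0$ then $\pi_f$ is a scalar, so we may assume that
$L_\ell(f)=1$. Fix $Y$. Let $F(u)$ be the maximum of $J_u$, attained at
$\xi_u$, and let $\mu_u=|\xi_u|^2$. As a maximum of affine functions with
bounded slopes, $F$ is convex and Lipschitz on $[0,\infty)$. Its derivative,
where it exists, is $-{\mathcal H}(\mu_u)$. Also $F(0)=E(Y)$. Set
$\e=1/(2s)$. By Lemmas \ref{lem:key} and \ref{lem:entropy},
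\begin{align*}
E(Y)-F(\e)&\le\e+\int_0^1\!\!\int_0^\e\log N\Big(\frac1{2u\sqrt\delta}\Big)du\,d\delta\\
&=\e+\int_0^1\frac{I(s/\sqrt\delta)}{2\sqrt\delta}\,d\delta\ \le\ \e+I(s).
\end{align*}
Now $\sigma(\mu_\e)\le s$. Let $M=200N(10s)$ and $A=\{x:\mu_\e(x)>1/M\}$.
Then $|A|\le M$, and by Lemma \ref{lem:entropy} the complement of $A$ has
measure less than $1/100$. So $\xi_\e$ is within $1/10$ of its restriction to
$A$, and
\[
F(\e)\le\<a\xi_\e,\xi_\e\>\le M\|f\|_\infty+\|a\|/5 .
\]
On taking the supremum over $Y$, for both $f$ and $-f$, we obtain
$\frac45\|a\|\le M\|f\|_\infty+\e+I(s)$.
\end{proof}

For the converse we turn a concentrated measure into an element with small
commutator. This is a scalar version of a calculation with rank-one
projections in \cite{AK}.

\begin{proposition}\label{prop:converse}
Let $G$ be amenable, let $c=1$, and let $f=\mu*\mu^*$ for a measure $\mu$.
Then
\[
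\|\pi_f\|=1,\qquad\|f\|_\infty\le\|\mu\|_\infty,\qquad L_\ell(f)\le2\sigma(\mu).
\]
\end{proposition}

\begin{proof}
The first assertion follows from amenability, and the second is clear. Set
$m(w)=\sum_g\mu(g)\ell(gw)$, which is the mean of $\ell_{w^{-1}}$. The
operator $K=\ell\pi_\mu-\pi_\mu m$ has entries $\mu(xw^{-1})(\ell(x)-m(w))$.
By the Cauchy--Schwarz inequality, for $\eta,\zeta\in C_c(G)$,
\begin{align*}
|\<K\eta,\zeta\>|^2&\le\sum_{x,w}\mu(xw^{-1})(\ell(x)-m(w))^2|\eta(w)|^2
\ \sum_{x,w}\mu(xw^{-1})|\zeta(x)|^2\\
&\le\sigma(\mu)^2\|\eta\|^2\|\zeta\|^2 .
\end{align*}
Finally, $[\ell,\pi_f]=K\pi_\mu^*-\pi_\mu K^*$.
\end{proof}

If $N(s)=\infty$, these elements violate \eqref{eq:ehrling} for $\e=1/(4s)$,
whatever $M$ is. This completes the proof of Theorem \ref{criterion}.

The trivial representation and the trace are states whose values at this $f$
differ by at least $1-\|\mu\|_\infty$. So we also have:

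\begin{corollary}\label{cor:diam}
Let $G$ be amenable. If there are measures $\mu_k$ with
$\|\mu_k\|_\infty\le1/2$ and $\sigma(\mu_k)\to0$, then $L_\ell$ gives the
state space of $C^*(G)$ infinite diameter.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we check that neither half of Theorem \ref{criterion} can be improved.
Let $G=\bigoplus_{i\ge1}\Z/2\Z$, with coordinates $x_i\in\{0,1\}$, and let
$c=1$. Let $G_k$ be the sum of the first $k$ summands. In both examples
$(w_k)$ is a non-decreasing sequence of positive numbers tending to infinity.

\begin{example}
Let $\Phi:[1,\infty)\to[2,\infty)$ be any non-decreasing function with
$\int_1^\infty s^{-2}\log\Phi(s)\,ds=\infty$. We construct an $\ell$ which
has $N(s)\le\Phi(s)$ for $s\ge1$ and gives infinite diameter. Let
$w_k=4\inf\{s:\Phi(s)\ge2^{k+1}\}$. The divergence of the integral says that
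$\sum1/w_k=\infty$. Let $\ell=w_1+\dots+w_k$ on $G_k\setminus G_{k-1}$.

Suppose that $\sigma(\mu)\le s$. Let $k$ be least such that some coset of
$G_k$ has measure greater than $1/2$, so that
$\|\mu\|_\infty^{-1}\le2^{k+1}$. If $k\ge1$, then some coset of $G_{k-1}$ has
measure in $(1/4,1/2]$. For $z$ in that coset we have
$\Var_\mu\ell_z\ge3w_k^2/16$. So $w_k\le3s$, and $2^{k+1}\le\Phi(s)$. The
last inequality also holds if $k=0$. Thus $N(s)\le\Phi(s)$.

Now let $f_n=\sum_{k=1}^n2^{-k}w_k^{-1}1_{G_k}$. Decompose $\bell^2(G)$
according to the sets $G_j\setminus G_{j-1}$, with $G_{-1}=\emptyset$. The
diagonal blocks of $[\ell,\pi_{f_n}]$ vanish. For $i<j$ the entries of the
$(j,i)$ block are at most $(j-i)2^{1-j}$, so that block has norm at most
$2(j-i)2^{-(j-i)/2}$. Thus $L_\ell(f_n)$ is bounded. But $f_n(0)\le1$, while
$\sum_xf_n(x)\to\infty$.
\end{example}

\begin{example}
Let $\ell(x)=\sum w_ix_i$. The uniform measure on $B(s)$ shows that
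$N(s)\ge|\{i:w_i\le s\}|$, so $N$ can grow as fast as we like. Nevertheless
$L_\ell$ is a Lip-norm. To see this let $L_\ell(f)\le1$. Up to a constant,
$(\ell-\ell_z)/2$ is the function $\sum z_iw_ix_i$. On taking convex
combinations, we find that $\sum_{i\in I}x_i$ has commutator with $\pi_f$ of
norm at most $1/w_n$, for every finite $I\subseteq\{i:i>n\}$. So conjugation
by the character $\prod_{i\in I}(-1)^{x_i}$ moves $\pi_f$ by at most $4/w_n$.
Averaging over these characters restricts $f$ to $G_n$. Hence
$\|\pi_f\|\le2^n\|f\|_\infty+4/w_n$, and Lemma \ref{lem:reduce} applies.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Length functions of polynomial growth}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now estimate $N$ when $|B(r)|$ is bounded by a polynomial. Suppose that
$\sigma(\mu)\le s$ and that $\mu$ is not a point mass. Let
$r=\min_z\mu(\ell_z)$, and let the minimum be attained at $z_0$. The
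inequalities of Markov and Chebyshev give
\begin{equation}\label{eq:balls}
\mu(B(z_0,2r))\ge\tfrac12,\qquad\mu(B(z,r/2))\le4s^2/r^2\quad\text{for all }z.
\end{equation}
In particular $\|\mu\|_\infty^{-1}\le2|B(2r)|$. So if $r$ is bounded by a
polynomial in $s$, then so is $N(s)$, and Theorem \ref{criterion} applies.

For example, suppose that $\ell$ has bounded doubling and that $r\ge4$. By
\eqref{eq:cover} a bounded number of balls of radius $r/2$ cover $B(z_0,2r)$,
and so \eqref{eq:balls} gives $r\le Cs$. This recovers the theorem of
\cite{CR}, with any cocycle.

Without doubling, the point is that we need not cover the whole ball. It is
enough to cover the elements whose powers stay short for a long time. The
function $\delta$ in the next proof is borrowed from Gleason's work on
Hilbert's fifth problem; see \cite{Ta}.

\begin{proposition}\label{prop:torsion}
Let $\ell$ have polynomial growth, and let $H$ be a subgroup of finite index
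in $G$. Suppose that there is an $\e\in(0,1)$ such that for all large $r$ the
set
\[
T(r)=\{g\in H:\ell(g^j)\le r^{1+\e}\text{ for }1\le j\le r^{1-\e}\}
\]
can be covered by at most $r^{2-\e}$ balls of radius $r/2$. Then $N$ is
bounded by a polynomial, and so $L_\ell$ is a Lip-norm for every $c$.
\end{proposition}

\begin{proof}
With notation as above, it suffices to reach a contradiction when $r$ is
large and $s\le r^{\e/3}$. By polynomial growth there is a constant $K$ such
that, for large $r$, some $R\in[2r,r^{1+\e}/4]$ satisfies
$|B(3R)|\le K|B(R)|$. Set $u=\max\{2R-\ell,0\}$, so that
$\|u\|_1\ge R|B(R)|$, and set
\[
\delta(g)=\|u\|_1^{-1}\sum_w|u(gw)-u(w)| .
\]
Then $\delta(gh)\le\delta(g)+\delta(h)$. If $\delta(g)<2$, then the supports
of $u$ and of its translate meet, and so $\ell(g)\le4R\le r^{1+\e}$. For
$x,y\in B(z_0,2r)$ we have
\[
\delta(xy^{-1})\le\frac1{R|B(R)|}\sum_{z\in B(z_0,3R)}|\ell_z(x)-\ell_z(y)| .
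\]
Some right coset of $H$ meets $B(z_0,2r)$ in a set $X$ with
$\mu(X)\ge1/(2[G:H])$. The last inequality gives
\[
\sum_{x,y\in X}\mu(x)\mu(y)\delta(xy^{-1})\le2Ks/R .
\]
So for some $y\in X$ the points $x\in X$ with $\delta(xy^{-1})\le Cs/r$ have
total measure at least $\mu(X)/2$. Since $r^{1-\e}\cdot Cs/r<2$ for large
$r$, these points lie in $T(r)y$. But by \eqref{eq:balls} and our hypothesis,
$\mu(T(r)y)\le4s^2r^{-\e}\le4r^{-\e/3}$. This is a contradiction.
\end{proof}

Now let $G$ and $H$ be as in Theorem \ref{nil}. Then $H$ is a lattice in a
simply connected nilpotent Lie group. Write the Lie algebra as
$V_1\oplus\dots\oplus V_m$, where $V_i\oplus\dots\oplus V_m$ is the $i$-th
term of the lower central series, so that $\dim V_i=d_i$. Call
$t=(t_1,\dots,t_m)$ \emph{admissible} if $t_i\ge1$ and $t_it_j\le t_{i+j}$
whenever $i+j\le m$. Set
\[
\|X\|_t=\max_i\|X_i\|/t_i,\qquad\Bx(t)=\{g\in H:\|\log g\|_t\le1\}.
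\]
For admissible $t$ we have $\|[X,X']\|_t\le C\|X\|_t\|X'\|_t$, with $C$
independent of $t$. We use the following standard facts. In them $t$ is
admissible, $K\ge1$, and the constants do not depend on $t$.
\begin{itemize}
\item[1)] $\Bx(Kt)^2\subseteq\Bx(C_Kt)$. Also, if $\|X\|_t,\|X'\|_t\le1$,
then $\|\log(e^Xe^{X'})\|_t\le\|X\|_t+C\|X'\|_t$.
\item[2)] $|\Bx(Kt)|\le C_K\prod t_i^{d_i}$, and
$|\Bx(K_0t)|\ge C^{-1}\prod t_i^{d_i}$ for a suitable constant $K_0$.
\item[3)] For $g\in H$, the number $1+|g|$ is comparable to
$1+\max_i\|(\log g)_i\|^{1/i}$.
\end{itemize}
The first comes from the Baker--Campbell--Hausdorff formula. The second
follows by thickening by a bounded fundamental domain and comparing volumes.
The third is Guivarc'h's estimate \cite{Gu}; see also section 2 of \cite{Br}.

\begin{proof}[Proof of Theorem \ref{nil} for $\beta>\beta_G$]
Every length function satisfies $\ell(x)\le C|x|$, so $\beta\le1$. The lower
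bound on $\ell$ shows that it has polynomial growth. Let $\e>0$ be small and
$r$ large. Set
\[
n=\lfloor r^{1-\e}\rfloor,\qquad R=r^{(1+\e)/\beta},\qquad t_i=\max\{R^i/n,\ r^i\}.
\]
Since $R\ge r$, this $t$ is admissible. If $g\in T(r)$ then $|g^n|\le CR$.
Since $\log g^n=n\log g$, fact 3) gives $g\in\Bx(Ct)$. Let $B'$ be the set of
elements of $H$ of word-length at most $r/C$, with $C$ so large that
$B'\subseteq B(r/4)$. Then $B'T(r)\subseteq\Bx(Ct)$, while
$|B'|\ge C^{-1}\prod r^{id_i}$. By \eqref{eq:cover}, the number of balls of
radius $r/2$ needed to cover $T(r)$ is at most
\[
C\prod_i(t_i/r^i)^{d_i}\le Cr^{\Theta(\beta)+O(\e)} .
\]
Since $\Theta(\beta)<2$, Proposition \ref{prop:torsion} applies for small
$\e$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Length functions which give infinite diameter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our counterexamples are nearly constant over long ranges. Let
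$A_1\subseteq A_2\subseteq\cdots$ be finite symmetric generating sets of $G$
containing $e$, with word-lengths $|\cdot|_k$. Let $0=r_1<r_2<\cdots$ tend to
infinity, and set
\begin{equation}\label{eq:ell}
\ell(x)=\min_k\big(r_k+|x|_k/k\big).
\end{equation}
Since $|\cdot|_k/k$ is subadditive and is non-increasing in $k$, this is a
proper length function.

\begin{lemma}\label{lem:plateau}
Let $k\ge2$, let $\mu$ be the uniform measure on a non-empty symmetric set
$A\subseteq A_k$, and let $W=\{x:|x|_{k-1}\le k^2r_k\}$. Then
\[
\sigma(\mu)\le k^{-1}+r_k\big(|A^2\cap W^2|/|A|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\psi(x)=\min_{j\ge k}(r_j+|x|_j/j)$. For $g\in A$ and any $z$ we have
$|\psi(gz^{-1})-\psi(z^{-1})|\le1/k$. If $\ell(x)\ne\psi(x)$, then
\[
|x|_{k-1}/(k-1)\le\ell(x)<\psi(x)\le r_k+|x|_{k-1}/k .
\]
So in this case $x\in W$ and $\psi(x)-\ell(x)\le r_k$. Finally, if $g,g'\in A$
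are such that $gz^{-1}$ and $g'z^{-1}$ lie in $W$, then
$g'g^{-1}\in A^2\cap W^2$. So there are at most $|A^2\cap W^2|$ such elements
$g$.
\end{proof}

We choose $r_k$ and $A_k$ inductively. Below, $C_k$ denotes a constant which
depends on $k$ and on the earlier choices, but not on $r_k$. By Corollary
\ref{cor:diam} we obtain infinite diameter if we can make the bound in Lemma
\ref{lem:plateau} at most $2/k$ for all $k\ge2$, with $|A|\ge2$.

\begin{proof}[Proof of Theorem \ref{nil} for $\beta<\beta_G$]
Choose $\gamma\in(\beta,\beta_G)$, so that $\Theta(\gamma)>2$. Let $A_1$ be
the generating set which defines $|\cdot|$. For $k\ge2$ write $r=r_k$, and set
\[
R=r^{1/\gamma},\qquad t_i=R^i/r,\qquad A=\Bx(K_0t),\qquad A_k=A_1\cup A .
\]
For large $r$ we have $A_k\supseteq A_{k-1}$. Both $t$ and the sequence
$u_i=\min\{t_i,r^i\}$ are admissible, and $A^2\cap W^2\subseteq\Bx(C_ku)$.
Hence
\[
|A^2\cap W^2|/|A|\le C_k\prod_i(u_i/t_i)^{d_i}=C_kr^{-\Theta(\gamma)} .
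\]
So the bound in Lemma \ref{lem:plateau} is at most $2/k$ for large $r$.

It remains to bound $\ell$ from below. Let $F$ be a set of coset
representatives for $H$, containing $e$. Conjugation by an element of $F$
preserves the lower central series, so it is bounded for $\|\cdot\|_t$,
uniformly in $t$. Thus $FA_k\subseteq\Bx(Ct)F$, and so
$A_k^n\subseteq\Bx(Ct)^nF$. The logarithm of an element of $\Bx(Ct)$ has norm
at most $C/r$ for the admissible sequence $(R^i)$. By fact 1), a product of
at most $r/C'$ such elements lies in $\Bx((R^i))$, for a suitable $C'$. By
fact 3) it has word-length at most $CR$. Therefore, if $|x|_k=n$ and
$\tau=r+n/k$, then
\[
|x|\le CR(1+n/r)\le Ck\,r^{1/\gamma-1}\tau\le\tau^{1/\beta},
\]
provided that $r$ is so large that $Ck\,r^{1/\gamma}\le r^{1/\beta}$. So each
term in \eqref{eq:ell} is at least $|x|^\beta$.
\end{proof}

For $G=\Z^d$ this shows that the exponent in part a) of the Main Theorem is
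optimal. For part b) we use sets which are long in only one direction.

\begin{proposition}
For each $D>d+3$ there is a length function on $\Z^d$ which satisfies
$|B(r)|\le Cr^D$ for $r\ge1$, and which gives the state space of $C^*(\Z^d)$
infinite diameter.
\end{proposition}

\begin{proof}
Choose $\gamma$ with $3<\gamma<D-d$. Let $e_1$ be the first basis vector, and
set
\[
A=A_k=A_{k-1}+\{je_1:|j|\le r_k^\gamma\}.
\]
Then $|A|\ge r_k^\gamma$, while $(A+A)\cap(W+W)$ has at most $C_kr_k$ points.
Since $\gamma>3$, the bound in Lemma \ref{lem:plateau} is at most $2/k$ for
large $r_k$. If $k\ge2$ and $r_k\le r<r_{k+1}$, then
$B(r)\subseteq\{x:|x|_k\le kr\}$. This set has at most $C_kr^dr_k^\gamma$
points, which is at most $r^D$ if $r_k$ was chosen large enough.
\end{proof}

\begin{example}\label{ex:nondoubling}
Carry out the first construction on $\Z^d$ with $\beta=d/(2d+2)$ and any
$\gamma\in(\beta,1)$. The proof of the lower bound still applies, so $\ell$
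satisfies condition a) of the Main Theorem. But
$|B(2r_k)|\ge C^{-1}r_k^{d/\gamma}$, while $|B(r_k/2)|\le C_kr_k^d$. So for
any $\e>0$ the Main Theorem covers length functions for which
$|B(2r)|/|B(r/2)|\ge r^{d+2-\e}$ for arbitrarily large $r$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Localization on $\Z^d$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

At the critical exponents we cannot afford the factors $r^\e$ of Section 4,
nor even the logarithm in Theorem \ref{criterion}. Instead we shrink the set
$Y$ directly, keeping track of the loss in $E(Y)$. From now on $G=\Z^d$, and
$mX$ denotes the $m$-fold sumset of $X$. As in Section 1, $a=\pi_f$ is
self-adjoint and $L_\ell(f)\le1$. No constant will depend on $f$ or $c$.

We use the inequality $\|[e^{i\theta y},a_Y]\|\le|\theta|\,\|[y,a_Y]\|$, valid
for real functions $y$.

\begin{lemma}\label{lem:cover}
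If $Y$ is covered by $M$ balls of radius $r/2$, then
\[
E(Y)\le E(B(r))+C\sqrt M/r .
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a unit eigenvector of $a_Y$ for $E(Y)$. Some ball $B(z,r/2)$ has
measure at least $1/M$ for $|\xi|^2$. Fix a smooth real function $\chi$ which
is $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$, and set
$y=\chi(\ell_z/r)$. By Fourier inversion, $\|[y,a_Y]\|\le C/r$. The vector
$y\xi$ is supported in $B(z,r)$, it has norm at least $M^{-1/2}$, and it
satisfies $(E(Y)-a_Y)y\xi=[y,a_Y]\xi$. So its Rayleigh quotient is at least
$E(Y)-C\sqrt M/r$.
\end{proof}

The next lemma is a familiar averaging argument; compare section 2 of
\cite{OR}.

\begin{lemma}\label{lem:measure}
Let $y$ be a real function on $Y$ with $\|[y,a_Y]\|\le1$, and let $t>0$.
There is a non-empty $Y'\subseteq Y$ on which $y$ varies by at most $t$, and
for which $E(Y)\le E(Y')+C/t$.
\end{lemma}

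\begin{proof}
Let $\xi$ be as before. Fix a smooth real $\chi$ supported in
$[-\frac12,\frac12]$ with $\int\chi^2=1$, and set $\eta_u=\chi(y/t-u)\xi$ for
$u\in\R$. Then $\int\|\eta_u\|^2du=1$, and by Plancherel's theorem
\[
\int\<a\eta_u,\eta_u\>\,du
=\int\<ae^{i\theta y/t}\xi,e^{i\theta y/t}\xi\>\,|\hat\chi(\theta)|^2\frac{d\theta}{2\pi}
\ge E(Y)-C/t .
\]
So some non-zero $\eta_u$ has Rayleigh quotient at least $E(Y)-C/t$. Let $Y'$
be its support.
\end{proof}

By a \emph{progression of rank} $D$ we mean a set
\[
P=\{n_1v_1+\dots+n_Dv_D:n_i\in\Z,\ |n_i|\le N_i\},
\]
where $v_i\in\Z^d$ and the $N_i$ are positive integers. The sums need not be
distinct. On a progression, a bounded number of applications of Lemma
\ref{lem:measure} is enough to make all long sums of differences short.

\begin{proposition}\label{prop:gap}
Suppose that $Y$ lies in a translate of a progression $P$ of rank $D$, and
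that $\ell\le R$ on $P$. Then for each $t>0$ there is a non-empty
$Y'\subseteq Y$ such that $E(Y)\le E(Y')+C_D/t$ and
\[
\ell\le C_D(R+jt)\quad\text{on }j(Y'-Y'),\text{ for every }j\ge1 .
\]
Here $C_D$ depends only on $D$.
\end{proposition}

\begin{proof}
After a translation we may assume that $Y\subseteq P$. Define
$\varphi:\Z^D\to\Z^d$ by $\varphi(n)=\sum n_iv_i$, and let
$\Omega=\prod[-N_i,N_i]$. Set $\eta=1/(4D^2)$. Fix a Schwartz function
$k\ge0$ on $\R$ with integral $1$, whose Fourier transform
$\int k(u)e^{-i\theta u}du$ is supported in $[-\eta,\eta]$. Let
$\Phi(u)=\prod N_i^{-1}k(u_i/N_i)$ for $u\in\R^D$. By Poisson summation,
$\sum_{n\in\Z^D}\Phi(u-n)=1$ for every $u$. Thus
\[
y_u(x)=\sum_{n\in\Z^D}\Phi(u-n)\,\ell(x+\varphi(n))
\]
is an average of distance functions, and so $\|[y_u,a_Y]\|\le1$. Set
$F(u)=y_u(0)$. For $m\in\Z^D$ we have $y_u(\varphi(m))=F(u+m)$. We also have
\begin{equation}\label{eq:close}
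|F(m)-\ell(\varphi(m))|\le F(0)\le C_DR,
\end{equation}
by the triangle inequality and because
$\ell(\varphi(n))\le R\sum_i(1+|n_i|/N_i)$.

The function $F$ is smooth. Its gradient is bounded, since $\ell\circ\varphi$
is Lipschitz and $\sum_n\nabla\Phi(u-n)=0$. So we can define a seminorm on
$\R^D$ by
\[
\delta(g)=\sup_u|\nabla F(u)\cdot g| .
\]
The bounded function $\nabla F\cdot g$ has its spectrum in
$\prod[-\eta/N_i,\eta/N_i]$. By Bernstein's inequality its $i$-th partial
derivative is bounded by $\eta\,\delta(g)/N_i$. Hence
\begin{equation}\label{eq:bernstein}
|\nabla F(u+h)\cdot g-\nabla F(u)\cdot g|\le\eta D\,\delta(g)
\qquad\text{for }h\in\Omega .
\end{equation}

Let the gradients of $F$ span a space of dimension $q\le D$. Choose
$u_1,\dots,u_q$ so that the vectors $\nabla F(u_i)$ span a parallelepiped
whose volume is at least half the supremum of such volumes. By Cramer's rule
every gradient is a combination of these with coefficients of size at most
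$2$. Thus
\begin{equation}\label{eq:basis}
\delta(g)\le2\sum_{i=1}^q|\nabla F(u_i)\cdot g| .
\end{equation}
Apply Lemma \ref{lem:measure} to $y_{u_1},\dots,y_{u_q}$ in turn, and let
$Y'$ be the resulting set. Then $E(Y)\le E(Y')+CD/t$.

Write two points of $Y'$ as $\varphi(m)$ and $\varphi(m')$ with
$m,m'\in\Omega$, and set $g=m-m'$. Then $|F(u_i+m)-F(u_i+m')|\le t$ for each
$i$. By the mean value theorem and \eqref{eq:bernstein},
\[
|\nabla F(u_i)\cdot g|\le t+\eta D\,\delta(g).
\]
So \eqref{eq:basis} gives $\delta(g)\le2Dt+\delta(g)/2$, that is,
$\delta(g)\le4Dt$. It follows that each element of $j(Y'-Y')$ has the form
$\varphi(g)$ with $g\in\Z^D$ and $\delta(g)\le4Djt$. By \eqref{eq:close},
\[
\ell(\varphi(g))\le F(g)+F(0)\le2F(0)+\delta(g)\le C_D(R+jt). \qedhere
\]
\end{proof}

Our progressions will come from the following known form of Freiman's
theorem.

\begin{lemma}\label{lem:freiman}
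For each $K$ there is a $D$ such that every finite non-empty $X\subseteq\Z^d$
with $|2X|\le K|X|$ lies in a translate of a progression $P$ of rank $D$ with
$P\subseteq D(X-X)$.
\end{lemma}

\begin{proof}
By the Bogolyubov--Ruzsa lemma (\cite{Ru}, or theorem 1.1 of \cite{Sa}), the
set $2X-2X$ contains a progression $P_0$ of rank at most $C_K$ with
$|P_0|\ge|X|/C_K$. By the Pl\"unnecke--Ruzsa inequality \cite{TV} we have
$|X+P_0|\le|3X-2X|\le K^5|X|$. So a maximal set $T\subseteq X$ for which the
sets $x+P_0$, $x\in T$, are disjoint has at most $K^5C_K$ elements, and
$X\subseteq T+2P_0$. Fix $x_0\in X$, and take
\[
P=2P_0+\Big\{\sum_{x\in T}n_x(x-x_0):|n_x|\le1\Big\}.
\]
Then $X\subseteq x_0+P$ and $P\subseteq(4+|T|)(X-X)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The critical exponents give Lip-norms on $C^*(\Z^d,c)$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

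Assume that $\ell$ satisfies condition a) or b) of the Main Theorem. Let
$|x|$ now denote the supremum norm, to which ``diameter'' will refer, and let
$Q(\rho)=\{x\in\Z^d:|x|\le\rho\}$. We rescale $\ell$ so that
$\ell(x)\le|x|$, that is, $Q(r)\subseteq B(r)$. Set $p=2+2/d$. Then condition
a) says that $|x|\le C\ell(x)^p$, and $(p-1)d=d+2$. Under either condition
$\ell$ has polynomial growth. Constants may now depend on $\ell$ and $d$.

The letters $r$ and $q$ will denote powers of $2$, at least $2$. We will
bound $E(B(2r))-E(B(r))$ by a summable sequence. Call $r$ a \emph{jump} if
$|B(4r)|>r^{3/2}|B(r/4)|$. By \eqref{eq:cover} and Lemma \ref{lem:cover},
\begin{equation}\label{eq:nojump}
E(B(2r))\le E(B(r))+Cr^{-1/4}\qquad\text{if $r$ is not a jump.}
\end{equation}
At a jump our hypotheses leave no room to spare. What saves us is that each
jump enlarges the balls at much larger radii, and this makes the later jumps
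cheaper. First we note that jumps are rare.

\begin{lemma}\label{lem:sparse}
Let $r_1<r_2<\cdots$ be the jumps. There is a $k_0$ such that
$r_k\ge r_{k-k_0}^{2p}$ whenever $k>k_0$.
\end{lemma}

\begin{proof}
The product of $|B(4r)|/|B(r/4)|$ over all $r\in[q,q^{2p}]$ telescopes, and
is at most $|B(4q^{2p})|^4\le q^C$. Every factor is at least $1$, and each
jump contributes at least $q^{3/2}$. So the number of jumps in $[q,q^{2p}]$
is bounded independently of $q$.
\end{proof}

\begin{definition}
Given $r$, and $\lambda\ge1$, we say that a non-empty set $Y\subseteq B(2r)$
is \emph{$\lambda$-slow} if $\ell\le\lambda(r+j)$ on $j(Y-Y)$ for every
$j\ge1$.
\end{definition}

The exact values of the exponents are used only in the next lemma. Set
$\kappa=2d+3$.

\begin{lemma}\label{lem:count}
Let $q$ be a sufficiently large jump, let $\alpha=q^{1/(4d)}$, and let
$r\ge q^{2p}$. If $Y\subseteq B(2r)$ is $\lambda$-slow, then there is a
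non-empty $B'\subseteq B(r/4)$ such that
\[
|m(Y+B')|\le C(m\lambda)^\kappa\alpha^{-1}r^2|B'|\qquad\text{for all }m\ge1 .
\]
\end{lemma}

\begin{proof}
Let $w$ be a vector of largest norm in $Y-Y$. Set
\[
\rho=\max\{|w|,r^{p-1}\},\qquad B'=B(r/4)\cap Q(\rho),\qquad Z=Y+B'.
\]
Then $mZ$ lies in $B(3mr)$ and has diameter at most $3m\rho$. Let $X=B(4q)$.
Since $q$ is a jump, $|X|\ge C^{-1}q^{d+3/2}$. Tile $\Z^d$ by cubes of
diameter $r/128$.

\smallskip
\emph{Case 1: some tile contains at least $q^{d+1/4}$ points of $X$.} Under
condition a) we are always in this case when $q$ is large, because then
$X\subseteq Q(Cq^p)$ meets at most $2^d$ tiles.

Two of those points differ by a vector $v$ with $\alpha q/2\le|v|\le r/128$
and $\ell(v)\le8q$. Let $J=\lfloor\alpha r/(128|v|)\rfloor$, so that
$J\le r/(64q)$. Then $B'$ contains
\[
Q(r/8)+\{0,v,\dots,Jv\}.
\]
This is a chain of overlapping cubes, of length at least $\alpha r/128$ in
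some coordinate direction. So $|B'|\ge C^{-1}\alpha r^d$, and it remains to
show that
\begin{equation}\label{eq:vol}
|mZ|\le C(m\lambda)^\kappa r^{d+2}.
\end{equation}
If $\rho=r^{p-1}$ this follows from $|mZ|\le C(m\rho)^d$. So suppose that
$\rho=|w|$. Under condition a), the inequality $\ell(rw)\le2\lambda r$ gives
$\rho\le C\lambda^pr^{p-1}$, and \eqref{eq:vol} follows in the same way.
Under condition b), note that the $r$ sets $mZ+4mjw$, for $1\le j\le r$, are
disjoint and lie in $B(8m\lambda r)$. Thus $r|mZ|\le C(m\lambda r)^{d+3}$,
which again gives \eqref{eq:vol}.

\smallskip
\emph{Case 2: no tile contains that many points of $X$.} Then condition b)
holds, and $X$ meets at least $C^{-1}q^{5/4}$ tiles. The set $X'=X+Q(r/128)$
contains these tiles, so $|X'|\ge C^{-1}q^{5/4}r^d$. Let $v$ be a vector of
largest norm in $X$. For large $q$ we have $|v|\ge r/128$, so that
$X'\subseteq Q(2|v|)$. The sets $X'+5jv$, for $0\le j\le r/(400q)$, are
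therefore disjoint, and they lie in $B(r/8)$. Hence
\[
|B(r/8)|\ge C^{-1}q^{1/4}r^{d+1}\ge C^{-1}\alpha r^{d+1}.
\]
A subset of $B(r/8)$ of diameter at most $\rho$ has at most $|B'|$ points,
since its differences lie in $B'$. So $B(r/8)$ contains at least
$|B(r/8)|/(Cm^d|B'|)$ points whose differences all have norm greater than
$3m\rho$. The translates of $mZ$ by these points are disjoint and lie in
$B(4mr)$. Therefore
\[
|mZ|\le\frac{Cm^d|B'|\,(mr)^{d+3}}{\alpha r^{d+1}}
=Cm^\kappa\alpha^{-1}r^2|B'| . \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:jump}
If $q$ is a sufficiently large jump, $\alpha=q^{1/(4d)}$, and $r\ge q^{2p}$,
then
\[
E(B(2r))\le E(B(r))+C\alpha^{-1/(4\kappa)} .
\]
\end{proposition}

\begin{proof}
Let $Y\subseteq B(2r)$ be $\lambda$-slow, take $B'$ from Lemma
\ref{lem:count}, and let $Z=Y+B'$. If $|Z|\le\alpha^{-1/2}r^2|B'|$, then
\eqref{eq:cover} and Lemma \ref{lem:cover} give
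\begin{equation}\label{eq:stop}
E(Y)\le E(B(r))+C\alpha^{-1/4}.
\end{equation}
Otherwise Lemma \ref{lem:count} gives
\begin{equation}\label{eq:growth}
|mZ|\le C(m\lambda)^\kappa\alpha^{-1/2}|Z|\qquad\text{for all }m\ge1 .
\end{equation}
On taking $m=1$ we see that
\begin{equation}\label{eq:large}
\lambda\ge C^{-1}\alpha^{1/(2\kappa)} .
\end{equation}
Set $K=2^{3\kappa}$. If $|2^{j+1}Z|>K|2^jZ|$ for all $0\le j<J$, then
\eqref{eq:growth} gives $2^{3\kappa J}\le C2^{\kappa J}\lambda^\kappa$, so
that $2^J\le C\lambda^{1/2}$. Thus there is an $m\le C\lambda^{1/2}$ with
$|2mZ|\le K|mZ|$.

Now $Y$ lies in a translate of $mZ$, and $mZ\subseteq B(3mr)$. By Lemma
\ref{lem:freiman}, $Y$ lies in a translate of a progression, of rank
depending only on $d$, on which $\ell\le C\lambda^{1/2}r$. We apply
Proposition \ref{prop:gap} with $t=\lambda^{1/2}$. It gives a set
$Y'\subseteq Y$ which is $C\lambda^{1/2}$-slow and satisfies
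\begin{equation}\label{eq:step}
E(Y)\le E(Y')+C\lambda^{-1/2}.
\end{equation}
If $q$ is large, then so is $\lambda$, by \eqref{eq:large}. Hence $Y'$ is
$(\lambda/2)$-slow.

We start from $Y=B(2r)$, which is $4r$-slow, and we repeat this step, halving
$\lambda$ each time. By \eqref{eq:large} we must eventually arrive at a set
which satisfies \eqref{eq:stop}. The losses in \eqref{eq:step} form a
geometric progression, and by \eqref{eq:large} their sum is at most
$C\alpha^{-1/(4\kappa)}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The exponents were shown to be optimal in Section 5. For the positive part,
apply Proposition \ref{prop:jump} to each large jump $r=r_k$, with
$q=r_{k-k_0}$ as in Lemma \ref{lem:sparse}. Since $q\ge2^{k-k_0}$, the
resulting bounds are summable in $k$. The bounds \eqref{eq:nojump} are
summable too. Hence there are numbers $\e(r)\to0$, independent of $f$ and
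$c$, such that for all large $r$
\[
\sup_YE(Y)\le E(B(r))+\e(r)\le|B(r)|\,\|f\|_\infty+\e(r).
\]
This holds for both $f$ and $-f$. So by Lemma \ref{lem:reduce}, $L_\ell$ is a
Lip-norm.
\end{proof}

Commutativity entered Proposition \ref{prop:gap} through the identity
$y_u(\varphi(m))=F(u+m)$, which allowed us to apply Bernstein's inequality to
a single function $F$. We have not found a substitute for non-abelian groups,
and so we leave open:

\begin{question}
Does the first assertion of Theorem \ref{nil} hold at $\beta=\beta_G$ for
every group of polynomial growth? For the Heisenberg group, is
$\ell(x)\ge C^{-1}|x|^{4/9}$ enough?
\end{question}

Our counterexamples use the trivial representation, and so they concern the
trivial cocycle. We do not know the critical exponents for an individual
irrational non-commutative torus.

\begin{thebibliography}{AK}

\bibitem[Am]{Am} A.~Ambainis, K.~Iwama, A.~Kawachi, H.~Masuda, R.~H.~Putra and
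S.~Yamashita, \emph{Quantum identification of Boolean oracles},
arXiv:quant-ph/0403056.

\bibitem[Au]{Au} A.~Austad, \emph{Compact quantum metric spaces from weakly
geodesic length functions on hyperbolic groups}, arXiv:2608.28303.

\bibitem[AK]{AK} A.~Austad and D.~Kyed, \emph{Length functions and quantum
metrics on group algebras}, arXiv:2611.18178. (Also circulated as
\emph{Cartesian products of groups as quantum metric spaces}.)

\bibitem[Br]{Br} E.~Breuillard, \emph{Geometry of locally compact groups of
polynomial growth and shape of large balls}, Groups Geom. Dyn. \textbf{8}
(2014), 669--732.

\bibitem[CR]{CR} M.~Christ and M.~A.~Rieffel, \emph{Nilpotent group
$C^*$-algebras as compact quantum metric spaces}, Canad. Math. Bull.
\textbf{60} (2017), 77--94; arXiv:1508.00980.

\bibitem[Co]{Co} A.~Connes, \emph{Compact metric spaces, Fredholm modules, and
hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

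\bibitem[Gr]{Gr} M.~Gromov, \emph{Groups of polynomial growth and expanding
maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem[Gu]{Gu} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des
fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem[Kl]{Kl} M.~Klisse, \emph{Word-length spectral triples of
$(\Z/2\Z)\wr{\mathbb F}_d$ are not metric}, arXiv:2608.12080.

\bibitem[Ko]{Ko} R.~Kothari, \emph{An optimal quantum algorithm for the oracle
identification problem}, arXiv:1311.7685.

\bibitem[LW]{LW} B.~Long and W.~Wu, \emph{Twisted bounded-dilation group
$C^*$-algebras as $C^*$-metric algebras}, Sci. China Math. \textbf{64} (2021),
547--572.

\bibitem[OR]{OR} N.~Ozawa and M.~A.~Rieffel, \emph{Hyperbolic group
$C^*$-algebras and free-product $C^*$-algebras as compact quantum metric
spaces}, Canad. J. Math. \textbf{57} (2005), 1056--1079.

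\bibitem[Ri]{Ri} M.~A.~Rieffel, \emph{Group $C^*$-algebras as compact quantum
metric spaces}, Doc. Math. \textbf{7} (2002), 605--651; arXiv:math/0205195.

\bibitem[Ru]{Ru} I.~Z.~Ruzsa, \emph{Generalized arithmetical progressions and
sumsets}, Acta Math. Hungar. \textbf{65} (1994), 379--388.

\bibitem[Sa]{Sa} T.~Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE
\textbf{5} (2012), 627--655.

\bibitem[Ta]{Ta} T.~Tao, \emph{Hilbert's Fifth Problem and Related Topics},
Amer. Math. Soc., 2014.

\bibitem[TV]{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge
Univ. Press, 2006.

\end{thebibliography}

\end{document}
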